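\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{set}[thm]{Setting}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{cons}[thm]{Construction}

\newcommand{\C}{{\mathbb C}}
\newcommand{\mbF}{{\mathbb F}}
\newcommand{\mbP}{{\mathbb P}}
\newcommand{\mbQ}{{\mathbb Q}}
\newcommand{\mcD}{{\mathcal D}}
\newcommand{\mcF}{{\mathcal F}}
\newcommand{\mcM}{{\mathcal M}}
\newcommand{\mcO}{{\mathcal O}}
\newcommand{\mcX}{{\mathcal X}}
\newcommand{\mcZ}{{\mathcal Z}}
\newcommand{\mfg}{{\mathfrak g}}
\newcommand{\mfn}{{\mathfrak n}}
\newcommand{\bS}{{\mathbf S}}
\DeclareMathOperator{\rank}{rank}
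\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Symb}{Symb}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Fano deformations in submaximal Picard number]{Fano deformation rigidity in submaximal Picard number: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple algebraic group of type $ADE$ and let $G/P$ have Picard number $\rank(G)-1$. A theorem of Q.~Li states that $G/P$ is rigid under Fano deformation, with two exceptions. This statement needs a correction. The two exceptions begin an infinite series, with one member of type $D_n$ for each $n\geq 3$, and we construct a Fano degeneration of every member. For all the other $G/P$ we give a short and uniform proof of rigidity. A computation in $H^4$ shows that the $\mbP^1$-bundle $G/B\rightarrow G/P$ keeps its structure over general points of the central fiber. This bounds the number of vector fields on the central fiber and forces it to be locally rigid.
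\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are complex. We call a Fano manifold $M$ \emph{rigid under Fano deformation} if, whenever $M$ occurs in a smooth family of Fano manifolds over a connected base, all fibers of the family are biholomorphic to $M$. A fiber of such a family that is not biholomorphic to $M$ is a \emph{Fano degeneration} of $M$.

For rational homogeneous spaces $G/P$ the question of rigidity is settled at both ends of the range $1\leq\rho(G/P)\leq\rank(G)$ of Picard numbers. The case $\rho=1$ was treated by J.-M.~Hwang and N.~Mok in a series of papers ending with \cite{HM05}. Here the only non-rigid space is the variety of lines on the quadric $Q^5$, whose degeneration was found by B.~Pasquier and N.~Perrin \cite{PP10}. At the other end, A.~Weber and J.~A.~Wi\'sniewski proved the following.

\begin{thm}[\cite{WW17}]\label{thm:WW}
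Every complete flag manifold $G/B$ is rigid under Fano deformation.
\end{thm}

K.~Watanabe \cite{Wat26} has recently strengthened this to a topological characterization of $G/B$ among Fano manifolds. The next case, $\rho(G/P)=\rank(G)-1$, was taken up by Q.~Li. His main result \cite[Theorem 1.4]{Li18} states that for $G$ simple of type $ADE$ such a space is rigid, unless it is one of the varieties $\mbF(1,2,\mbP^3)$ and $\mbF(1,2,Q^6)$ of flags consisting of a line and a plane.

As it stands this statement is false. For $n\geq 3$ equip $\C^{2n}$ with a nondegenerate quadratic form, and let $\Sigma_n$ be one of the two families of maximal isotropic subspaces. Put
\[
\bS_n:=\{V_1\subset\cdots\subset V_{n-2}\subset V_n\mid \dim V_i=i,\ [V_n]\in\Sigma_n\}.
\]
This is a homogeneous space of type $D_n$ (where $D_3=A_3$) and of Picard number $n-1$. We have $\bS_3\cong\mbF(1,2,\mbP^3)$, and $\bS_4\cong\mbF(1,2,Q^6)$ by triality. Each $\bS_n$ with $n\geq 5$ is a counterexample, and we prove Li's statement in every other case.

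\begin{thm}\label{thm:main}
Suppose that $G$ is a simple algebraic group of type $ADE$ and that $P\subset G$ is a parabolic subgroup with $\rho(G/P)=\rank(G)-1$. Then $G/P$ is rigid under Fano deformation if and only if it is biholomorphic to none of the $\bS_n$, $n\geq 3$.
\end{thm}

The degenerations are explicit.

\begin{cons}\label{cons:deg}
Let $U\subset\C^{2n}\otimes\mcO$ be the tautological bundle on $\Sigma_n$, and choose a non-isotropic vector $e\in\C^{2n}$. The hyperplane $e^\perp$ contains no isotropic subspace of dimension $n$, so $U':=U\cap e^\perp$ is a subbundle of rank $n-1$. Define $\bS_n^d\rightarrow\Sigma_n$ to be the bundle of flags $V_1\subset\cdots\subset V_{n-2}$ in the fibers of $U'\oplus\mcO e$.
\end{cons}

\begin{thm}\label{thm:deg}
For every $n\geq 3$ the manifold $\bS_n^d$ is a Fano degeneration of $\bS_n$.
\end{thm}

To describe the proof of rigidity we adopt the notation of \cite{Li18}. Let $R$ be the set of simple roots of $G$. For $I\subset R$ let $G/P_I$ be the space given by marking the nodes $I$ of the Dynkin diagram, so that $P_R=B$. We write $\alpha\sim\beta$ for adjacent nodes. The spaces in Theorem \ref{thm:main} are those with exactly one unmarked node. A standard reduction, recalled in Subsection \ref{sub:main}, brings us to the following situation.

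\begin{set}\label{set:main}
The group $G$ is simple of type $ADE$ and of rank at least three, with Lie algebra $\mfg$. We fix $\gamma\in R$, put $I:=R\setminus\{\gamma\}$, and assume that $\bS:=G/P_I$ is none of the $\bS_n$. The map $\pi:\mcX\rightarrow\Delta\ni 0$ is the restriction to a small disc of a smooth algebraic family of Fano manifolds over a smooth curve, and $\mcX_t\cong\bS$ for $t\neq 0$.
\end{set}

\begin{prop}\label{prop:H1}
In Setting \ref{set:main} we have $H^1(\mcX_0,T\mcX_0)=0$.
\end{prop}

The idea is to work on $G/B$ instead of $\bS$. A node $\alpha\sim\gamma$ makes $\bS$ a $\mbP^2$-bundle, and $G/B$ is the projectivization of its relative tangent bundle $T^\alpha$. A cohomological argument shows that the elementary contractions of $\mcX_0$ are projective bundles away from small subsets. It follows that $T^\alpha$ does not jump along the general fibers of these contractions. Hence all the line fields of $G/B$ extend to the central fiber of $\mbP(T^\alpha)$ near a general point, and they generate the tangent bundle there. They satisfy Serre's relations by continuity. This gives $h^0(T\mcX_0)\leq\dim\mfg$, and the constancy of $\chi(T\mcX_t)$ finishes the proof.

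Several ideas come from earlier work. From \cite{Li18} we take the method of identifying a symbol algebra by Serre's relations and a dimension count, the use of Yamaguchi's prolongation theorem, and the role of subdiagrams of types $A_3$ and $A_4$. Lemma \ref{lem:big} adapts the Leray--Hirsch argument of \cite[Lemma 2.2]{WW17}, and the use of the hard Lefschetz theorem in such questions goes back to Wi\'sniewski \cite{Wis91}. Recognizing a homogeneous space through a complete flag bundle over it is the strategy of \cite{OSW16}. Construction \ref{cons:deg} extends the degeneration of $\bS_3$ given in \cite[Section 3]{WW17}; see also the introduction of \cite{HM05}.

No result of \cite{Li18} is used. In particular we avoid the classification of the degenerations of $\mbF(1,2,\mbP^3)$, the reduction to homogeneous submanifolds, and the separate rigidity proofs in type $A_4$, which make up most of the argument there. The rigidity theorems quoted above are not needed either. Besides textbook facts, we rely on Propositions \ref{prop:Wis}, \ref{prop:Fuj}, \ref{prop:VdV} and \ref{prop:TY}.

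Section \ref{sec:model} contains what we need about $\bS$ itself. Section \ref{sec:family} studies the central fiber in Setting \ref{set:main}. Proposition \ref{prop:H1} and Theorems \ref{thm:main} and \ref{thm:deg} are proved in Section \ref{sec:proofs}.

\section{Geometry of the homogeneous model}\label{sec:model}

In this section $\bS$ is as in Setting \ref{set:main}. Singular cohomology has rational coefficients, and $\mbP(V)$ is the bundle of lines in $V$.

\subsection{Projective bundles and complete flags}\label{sub:bundles}

We recall some standard facts. The fundamental line bundles $L^\beta$, $\beta\in I$, form a basis of $\Pic(\bS)$ and span the nef cone. For $\beta\in I$ the projection
\[
\Phi^\beta:\bS\rightarrow Y^\beta:=G/P_{I\setminus\{\beta\}}
\]
is a $\mbP^{k_\beta}$-bundle, where $k_\beta=2$ if $\beta\sim\gamma$ and $k_\beta=1$ otherwise. The bundle $L^\beta$ restricts to $\mcO(1)$ on its fibers, and the classes of the other $L^\delta$ span $H^2(Y^\beta)$. Let $T^\beta$ be the relative tangent bundle of $\Phi^\beta$. For a line $\ell$ in a fiber of $\Phi^\delta$ the Cartan pairing gives
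\begin{equation}\label{eq:deg}
\deg T^\beta|_\ell=\langle\beta,\delta\rangle\ \text{ if } k_\beta=1,\qquad
\deg T^\beta|_\ell=\langle 2\beta+\gamma,\delta\rangle\ \text{ if } k_\beta=2.
\end{equation}

For $\delta\in R$ let $\mcD^\delta$ be the line field on $G/B$ tangent to the $\mbP^1$-bundle $G/B\rightarrow G/P_{R\setminus\{\delta\}}$. For $\delta\neq\delta'$ the fibers of $G/B\rightarrow G/P_{R\setminus\{\delta,\delta'\}}$ are
\begin{equation}\label{eq:ranktwo}
\mbP(T\mbP^2)\ \text{ if }\delta\sim\delta',\qquad \mbP^1\times\mbP^1\ \text{ otherwise.}
\end{equation}
Such a fiber has exactly two $\mbP^1$-bundle structures. They are tangent to $\mcD^\delta$ and $\mcD^{\delta'}$, and these two line fields generate its tangent bundle under brackets.

For every $\alpha\sim\gamma$ we have $G/B=\mbP(T^\alpha)$ over $\bS$. By \eqref{eq:deg} and \eqref{eq:ranktwo}, on a fiber $F$ of $\Phi^\beta$ we therefore have
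\begin{equation}\label{eq:table}
T^\alpha|_F\cong
\begin{cases}
TF & \text{if }\beta=\alpha,\\
TF(-2) & \text{if }\beta\sim\gamma\text{ and }\beta\neq\alpha,\\
\mcO(-1)^{\oplus 2} & \text{if }\beta\sim\alpha,\\
\mcO^{\oplus 2} & \text{otherwise.}
\end{cases}
\end{equation}
The four cases exclude each other because the Dynkin diagram is a tree.

\subsection{Classes orthogonal to products of divisors}

\begin{defi}
For a projective manifold $Y$ of dimension $m\geq 2$, put
\[
K^i(Y):=\{a\in H^{2i}(Y)\mid a\lambda_1\cdots\lambda_{m-i}=0\text{ for all }\lambda_1,\ldots,\lambda_{m-i}\in H^2(Y)\}.
\]
\end{defi}

\begin{lem}\label{lem:null}
We always have $K^0(Y)=K^1(Y)=0$. If $Y$ is $\mbP^3$ or the flag manifold $F(1,3;\C^5)$, then also $K^2(Y)=0$.
\end{lem}

\begin{proof}
The claims on $K^0$ and on $\mbP^3$ are clear. If $a\in K^1(Y)$ and $\lambda$ is ample, then $a\lambda^{m-2}=0$ by Poincar\'e duality, so $a=0$ by hard Lefschetz.

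The eightfold $Y=F(1,3;\C^5)$ is the projectivized tautological subbundle $q:Y\rightarrow\Gr(3,5)$. Let $h=c_1(\mcO(1))$, let $Q$ be the tautological quotient bundle on the sixfold $\Gr(3,5)$, and put $\sigma=c_1(Q)$. Then $q_*h^2=1$ and $q_*h^4=c_2(Q)$. Write $a\in K^2(Y)$ as
\[
a=b+u\sigma h+vh^2,\qquad b\in H^4(\Gr(3,5)),\quad u,v\in\mbQ.
\]
From $a\sigma^6=0$ we get $v=0$, and then $a\sigma^5h=0$ gives $u=0$. The equations $a\sigma^4h^2=a\sigma^2h^4=0$ now say that $b\sigma^2$ is orthogonal to $\sigma^2$ and to $c_2(Q)$. These two classes span $H^4(\Gr(3,5))$. Hence $b\sigma^2=0$, and $b=0$ by hard Lefschetz.
\end{proof}

The next proof is the only place where we use that $\bS$ is none of the $\bS_n$.

\begin{prop}\label{prop:plane}
Let $\alpha\sim\gamma$, and let $\beta\in I\setminus\{\alpha\}$ be adjacent to $\gamma$ or to $\alpha$. For every $a\in K^2(Y^\beta)$, the class $(\Phi^\beta)^*a$ restricts to zero on the fibers of $\Phi^\alpha$.
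\end{prop}

\begin{proof}
If $\beta\sim\gamma$, put $A:=\{\alpha,\beta\}$. Now suppose $\beta\sim\alpha$. If $\gamma$ and $\beta$ were both end nodes, they would be end nodes with a common neighbor. This happens only at the fork of $D_n$, $n\geq 3$, and then $\bS\cong\bS_n$. So the chain $\gamma\sim\alpha\sim\beta$ can be prolonged at one of its ends by a node $\epsilon$, and we put $A:=\{\alpha,\beta,\epsilon\}$.

Let $Z$ be a fiber of $Y^\beta\rightarrow G/P_{I\setminus A}$. Its diagram is the chain $A\cup\{\gamma\}$ with the nodes $A\setminus\{\beta\}$ marked. Thus $Z\cong\mbP^3$ in the first case and $Z\cong F(1,3;\C^5)$ in the second. The class of $Z$ in $Y^\beta$ is a rational multiple of a power of a divisor class, and $H^2(Y^\beta)\rightarrow H^2(Z)$ is onto. Hence $a|_Z\in K^2(Z)$, which vanishes by Lemma \ref{lem:null}. Since $\alpha\in A$, the map $\Phi^\beta$ sends each fiber of $\Phi^\alpha$ into some $Z$.
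\end{proof}

\section{The central fiber of a Fano deformation}\label{sec:family}

Throughout this section we are in Setting \ref{set:main}, and we shrink $\Delta$ when convenient. We identify the rings $H^*(\mcX_0)=H^*(\mcX)=H^*(\mcX_t)=H^*(\bS)$. The family is locally trivial over $\Delta\setminus\{0\}$, so the isomorphisms $\mcX_t\cong\bS$ can all be chosen to induce the same identification.

\subsection{Relative contractions and their large fibers}

We need two known results.

\begin{prop}[{Wi\'sniewski \cite[Theorem 1]{Wis09}}]\label{prop:Wis}
In a smooth family of Fano manifolds the Mori cone, and hence the nef cone, of the fibers is locally constant.
\end{prop}

\begin{prop}[{Fujita \cite[(2.12)]{Fuj87}}]\label{prop:Fuj}
Let $f:M\rightarrow N$ be a surjective projective morphism from a smooth variety to a normal variety, all of whose fibers have dimension $k$. Let $L$ be an $f$-ample line bundle such that $(F,L|_F)\cong(\mbP^k,\mcO(1))$ for a general fiber $F$. Then $N$ is smooth and $(M,L)\cong(\mbP(V),\mcO(1))$ over $N$ for a vector bundle $V$.
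\end{prop}

Since $H^i(\mcX_t,\mcO)=0$ for $i>0$, the bundles $L^\beta$ extend to $\mcX$. After an \'etale base change of the curve we may take them to be algebraic. By Proposition \ref{prop:Wis} they are nef on $\mcX_0$ and their tensor product is ample. By the base point free theorem, suitable multiples of them are globally generated on $\mcX_0$, and by Kodaira vanishing all their sections extend to $\mcX$. For $\beta\in I$ these multiples of the $L^\delta$, $\delta\neq\beta$, map $\mcX$ to the product of $\Delta$ and some projective spaces. Let
\[
\pi^\beta:\mcX\rightarrow\mcX^\beta
\]
be the Stein factorization of this map. It restricts to $\Phi^\beta$ on $\mcX_t$ for $t\neq 0$, and $L^\beta$ is $\pi^\beta$-ample.

\begin{nota}
Let $F^\beta_x$ be the fiber of $\pi^\beta$ through $x$. Let $E^\beta$ be the union of the fibers of dimension greater than $k_\beta$, which is a Zariski closed subset of $\mcX_0$. By Proposition \ref{prop:Fuj}, $\pi^\beta$ is a $\mbP^{k_\beta}$-bundle on $\mcX\setminus E^\beta$. Its relative tangent bundle on this open set is again denoted by $T^\beta$.
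\end{nota}

\begin{lem}\label{lem:big}
The set $E^\beta$ has codimension at least two in $\mcX_0$. The class of any component of codimension two lies in $(\Phi^\beta)^*K^2(Y^\beta)$.
\end{lem}

\begin{proof}
Put $k=k_\beta$ and $m=\dim Y^\beta$, so that $\dim\mcX_0=m+k$. Let $E$ be a component of $E^\beta$ of the largest dimension, and assume that its codimension $c$ in $\mcX_0$ is at most two. All fibers in $E^\beta$ have dimension greater than $k$, so $\dim\pi^\beta(E^\beta)<m-c$. On $\mcX_0$ the classes in $H^2(Y^\beta)$ are pulled back by $\pi^\beta$. Therefore
\[
[E]\,\lambda_1\cdots\lambda_{m-c}=0\quad\text{for all }\lambda_1,\ldots,\lambda_{m-c}\in H^2(Y^\beta).
\]
The ring $H^*(\bS)$ is free over $H^*(Y^\beta)$ with basis $1,\xi,\ldots,\xi^k$, where $\xi=c_1(L^\beta)$. Write $[E]=\sum_j a_j\xi^j$ with $a_j\in H^{2(c-j)}(Y^\beta)$. Each $a_j$ is annihilated by all the products $\lambda_1\cdots\lambda_{m-c}$, so $a_j\in K^{c-j}(Y^\beta)$. By Lemma \ref{lem:null}, $a_j=0$ unless $c-j=2$. As $[E]\neq 0$, we conclude that $c=2$ and $[E]=a_0\in K^2(Y^\beta)$.
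\end{proof}

\begin{cor}\label{cor:miss}
Let $\alpha\sim\gamma$ and $\beta\in I$, and let $x\in\mcX_0$ be general.

$(i)$ If $\beta$ is adjacent to $\gamma$ or to $\alpha$, then $F^\alpha_x\cap E^\beta=\emptyset$.

$(ii)$ In all cases $F^\beta_x\cap E^\alpha=\emptyset$.
\end{cor}

\begin{proof}
We may assume $\beta\neq\alpha$, since $x\notin E^\alpha$. If $(i)$ fails, a component $E$ of $E^\beta$ maps onto $\pi^\alpha(\mcX_0)$, which has dimension $\dim\mcX_0-2$. By Lemma \ref{lem:big}, $E$ has codimension exactly two. It thus meets $F^\alpha_x$ in a nonempty finite set, and $[E]\cdot[F^\alpha_x]>0$. But $F^\alpha_x$ is a fiber of the $\mbP^2$-bundle on $\mcX\setminus E^\alpha$, so it is homologous to a fiber of $\Phi^\alpha$. This contradicts Lemma \ref{lem:big} and Proposition \ref{prop:plane}.

If $k_\beta=1$, then $(ii)$ holds because $\dim E^\alpha<\dim\mcX_0-1=\dim\pi^\beta(\mcX_0)$. If $k_\beta=2$, it is $(i)$ with $\alpha$ and $\beta$ exchanged.
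\end{proof}

\subsection{Splitting types along general fibers}

From now on we fix a node $\alpha\sim\gamma$.

\begin{prop}[{Van de Ven \cite{VdV72}}]\label{prop:VdV}
A vector bundle of rank two on $\mbP^2$ with the same splitting type on all lines is a sum of line bundles or a twist of $T\mbP^2$.
\end{prop}

\begin{prop}\label{prop:split}
For general $x\in\mcX_0$ and every $\beta\in I$, the restriction of $T^\alpha$ to $F:=F^\beta_x$ is given by \eqref{eq:table}.
\end{prop}

\begin{proof}
We may assume $\beta\neq\alpha$. By Corollary \ref{cor:miss}$(ii)$, $T^\alpha$ is defined on a neighborhood of $F$ in $\mcX$. Hence $T^\alpha|_F$ has the same Chern classes as the bundle in \eqref{eq:table}.

Let $C\subset F$ be any line. Pulling back the $\mbP^2$-bundle $\pi^\alpha$ along $\pi^\alpha|_C$, we obtain a vector bundle $V$ of rank three on $C$ and a morphism
\[
g:\mbP(V)=C\times_{\mcX^\alpha}\mcX\rightarrow\mcX_0\quad\text{with}\quad g^*L^\alpha=\mcO(1).
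\]
Since $L^\alpha$ is nef, $V$ has no summand of positive degree. Since $L^\alpha|_C$ is trivial, the diagonal section of $\mbP(V)\rightarrow C$ corresponds to a subbundle $\mcO\subset V$, which must then be a direct summand. The Euler sequence gives $V/\mcO\cong T^\alpha|_C$. Thus
\begin{equation}\label{eq:V}
V\cong\mcO\oplus T^\alpha|_C,\qquad T^\alpha|_C\cong\mcO(a)\oplus\mcO(b)\ \text{ with }a,b\leq 0.
\end{equation}

Case 1. If $\beta$ is adjacent to neither $\alpha$ nor $\gamma$, then $a+b=0$, so $a=b=0$.

Case 2. If $\beta\sim\gamma$, then $a+b=-1$, so $T^\alpha|_F$ has splitting type $(0,-1)$ on every line. It is not $\mcO\oplus\mcO(-1)$, because its second Chern class is $c_2(TF(-2))=1$. By Proposition \ref{prop:VdV} it is $TF(-2)$.

Case 3. If $\beta\sim\alpha$, then $F=C$ and $a+b=-2$. We must exclude the type $(0,-2)$. If it occurs, then by \eqref{eq:V} $\mbP(V)$ contains $\mbP(\mcO^{\oplus 2})=C\times\mbP^1$, and the diagonal section is one of the curves $C\times\{s\}$. The map $g$ sends $\{x\}\times\mbP^1$ isomorphically onto a line $\ell\subset F^\alpha_x$, and $\ell\cap E^\beta=\emptyset$ by Corollary \ref{cor:miss}$(i)$. On each curve $C\times\{s\}$ the bundle $g^*L^\beta$ has degree one, and the other $g^*L^\delta$ have degree zero. So $g$ maps this curve isomorphically onto $F^\beta_{g(x,s)}\cong\mbP^1$. Applying $dg$ to a nonzero vector of $T_xC$, we get a nowhere vanishing section of $T^\beta|_\ell$. However, $\ell$ deforms inside $\mcX\setminus E^\beta$ to a line in a fiber of $\Phi^\alpha$, so $\deg T^\beta|_\ell=-1$ by \eqref{eq:deg}. This is a contradiction.
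\end{proof}

\subsection{The symbol algebra on the flag bundle}

For a distribution $\mcD$ on a complex manifold $M$, let $\mcD^{-k}$ be spanned by the iterated brackets of at most $k$ local sections of $\mcD$. We say that $\mcD$ is \emph{bracket-generating} if $\mcD^{-k}=TM$ for large $k$. Where all $\mcD^{-k}$ are subbundles, the bracket turns $\Symb_y(\mcD):=\bigoplus_{k\geq 1}\mcD^{-k}_y/\mcD^{-k+1}_y$ into a graded Lie algebra generated by $\mcD_y$, called the \emph{symbol algebra}.

Let $\mfn\subset\mfg$ be the sum of the negative root spaces, graded by height. By Serre's theorem \cite[Theorem 9.11]{Kac90}, it has a presentation with generators $e_\delta$, $\delta\in R$, and relations
\begin{equation}\label{eq:Serre}
[e_\delta,[e_\delta,e_{\delta'}]]=0\ \text{ if }\delta\sim\delta',\qquad [e_\delta,e_{\delta'}]=0\ \text{ otherwise.}
\end{equation}

The following fact appears in \cite[Subsection 3.2]{Li18} with a different proof.

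\begin{lem}\label{lem:bracket}
The distribution $\sum_{\beta\in I}T^\beta$ is bracket-generating at general points of $\mcX_0$.
\end{lem}

\begin{proof}
Let $\mcF\subset T\mcX_0$ be the saturated subsheaf that it generates under brackets, and let $q$ be the corank of $\mcF$. Then $\mcF$ is a regular foliation outside a closed set $Z$ of codimension at least two. For each $\beta\in I$ a general fiber $F^\beta_x$ contains a line that misses $Z$. This line lies in a leaf, and the normal bundle of a foliation is flat along the leaves. So $\det(T\mcX_0/\mcF)$ has degree zero on the line. These lines are dual to the basis $\{L^\beta\}$ of $\Pic(\mcX_0)$, hence $\det(T\mcX_0/\mcF)$ is trivial. Thus $\mcF$ is defined by a nonzero holomorphic $q$-form on $\mcX_0\setminus Z$, which extends to $\mcX_0$. As $\mcX_0$ is Fano, $q=0$.
\end{proof}

\begin{cons}\label{cons:fields}
Consider the $\mbP^1$-bundle $p:\mcM:=\mbP(T^\alpha)\rightarrow\mcX\setminus E^\alpha$, and put $\mcD^\gamma:=\ker dp$. Let $x\in\mcX_0$ be general and $\beta\in I$. By Corollary \ref{cor:miss}$(ii)$ the map $\pi^\beta\circ p$ is smooth and proper over a neighborhood of $\pi^\beta(x)$ in $\mcX^\beta$. By Proposition \ref{prop:split} its fiber over $\pi^\beta(x)$ is one of the manifolds \eqref{eq:ranktwo}. These are locally rigid, so $\pi^\beta\circ p$ is a holomorphic fiber bundle near that fiber. One of the two $\mbP^1$-bundle structures on each fiber is induced by $p$. Let $\mcD^\beta$ be the line field tangent to the other one.

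We thus have holomorphic line fields $\mcD^\delta$, $\delta\in R$, on a neighborhood of $p^{-1}(x)$ in $\mcM$. They are tangent to the fibers $\mcM_t$ of $\mcM\rightarrow\Delta$. For $t\neq 0$ we have $\mcM_t=G/B$, and they are the line fields of Subsection \ref{sub:bundles}. Put $\mcD:=\sum_{\delta\in R}\mcD^\delta|_{\mcM_0}$.
\end{cons}

\begin{prop}\label{prop:symbol}
On some nonempty connected open set $\Omega\subset\mcM_0$, the distribution $\mcD$ is bracket-generating and all its symbol algebras are isomorphic to $\mfn$.
\end{prop}

\begin{proof}
For $\beta\in I$ the fields $\mcD^\beta$ and $\mcD^\gamma$ generate the tangent bundle along the fibers of $\pi^\beta\circ p$, which is $(dp)^{-1}(T^\beta)$. So the sheaf generated by $\mcD$ under brackets contains $\ker dp$ and the lifts of all local sections of the $T^\beta$. A bracket of lifts is a lift of the bracket. By Lemma \ref{lem:bracket}, $\mcD$ is bracket-generating.

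Choose local generators $v_\delta$ of the $\mcD^\delta$ on $\mcM$, near a point of $p^{-1}(x)$. Let $v=v_\delta$ and $w=v_{\delta'}$ with $\delta\neq\delta'$. For $t\neq 0$ both fields are tangent to the threefolds or surfaces \eqref{eq:ranktwo}. Hence
\[
v\wedge w\wedge[v,w]\wedge[v,[v,w]]=0\ \text{ if }\delta\sim\delta',\qquad
v\wedge w\wedge[v,w]=0\ \text{ otherwise.}
\]
By continuity these identities hold on $\mcM_0$. We read them at general points of $\mcM_0$. The second says that the span of $v$ and $w$ is involutive, so $[v,w]\in\mcD^{-1}$. The first says that either this span is involutive, or $[v,[v,w]]$ is a combination of $v$, $w$ and $[v,w]$. Either way $[v,[v,w]]\in\mcD^{-2}$.

So for general $y$ the generators $v_\delta(y)$ of $\Symb_y(\mcD)$ satisfy \eqref{eq:Serre}, and $\Symb_y(\mcD)$ is a graded quotient of $\mfn$. Its dimension is $\dim\mcM_0=\dim G/B=\dim\mfn$, so it is isomorphic to $\mfn$.
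\end{proof}

\section{Rigidity and degeneration}\label{sec:proofs}

\subsection{Proof of the main theorem}\label{sub:main}

N.~Tanaka \cite[Theorem 8.4]{Tan70} bounded the dimension of the symmetry algebra of a distribution with constant symbol by the dimension of the universal prolongation of that symbol. K.~Yamaguchi \cite[Theorem 5.2]{Yam93} showed that the universal prolongation of $\mfn$ is $\mfg$ when the rank is at least three. Together these results read as follows.

\begin{prop}[Tanaka, Yamaguchi]\label{prop:TY}
Let $\mfg$ be simple of rank at least three. Let $\mcD$ be a bracket-generating distribution on a connected complex manifold, all of whose symbol algebras are isomorphic to $\mfn$. Then the holomorphic vector fields preserving $\mcD$ form a space of dimension at most $\dim\mfg$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:H1}]
The connected group $\Aut^o(\mcX_0)$ acts trivially on $\Pic(\mcX_0)$, so it permutes the fibers of each $\pi^\beta|_{\mcX_0}$. It therefore preserves $E^\alpha$ and $T^\alpha$, and its action lifts to $\mcM_0$. The lifted action preserves the line fields of Construction \ref{cons:fields} wherever they are defined. Thus its Lie algebra $H^0(\mcX_0,T\mcX_0)$ embeds into the space of vector fields on $\Omega$ preserving $\mcD$. Propositions \ref{prop:symbol} and \ref{prop:TY} give
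\[
h^0(T\mcX_0)\leq\dim\mfg.
\]
With $d=\dim\mcX_0$ we have $T\mcX_0=\Omega^{d-1}_{\mcX_0}\otimes K_{\mcX_0}^{-1}$, so $H^i(T\mcX_0)=0$ for $i\geq 2$ by Akizuki--Nakano vanishing. By Bott's theorem $H^i(T\bS)=0$ for $i\geq 1$. The Euler characteristic is constant in the family, so
\[
h^0(T\mcX_0)-h^1(T\mcX_0)=\chi(T\bS)=h^0(T\bS)\geq\dim\mfg.
\]
Hence $h^1(T\mcX_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The spaces $\bS_n$ are not rigid by Theorem \ref{thm:deg}, which is proved below. Let $\bS=G/P$ be any of the other spaces. If $\rank(G)\leq 2$, then $\bS$ is a point or $\mbP^2$, and $\mbP^2$ is the only del Pezzo surface with $b_2=1$. So assume $\rank(G)\geq 3$.

Take a smooth family of Fano manifolds $X_z$ over a connected base $\mcZ$, one of which is $\bS$. Since $H^1(\bS,T\bS)=0$, the set $\{z\in\mcZ\mid X_z\cong\bS\}$ is open, and the family is locally trivial over it. We show that this set is closed. Let $z$ lie in its closure. A complete plurianticanonical system embeds the fibers near $z$ in some $\mbP^N$, and those isomorphic to $\bS$ give points of a single $PGL_{N+1}$-orbit in the Hilbert scheme. So $[X_z]$ lies in the closure of this orbit. Take an irreducible algebraic curve in the closure that passes through $[X_z]$ and meets the orbit. Its normalization carries, near a point over $[X_z]$, a family as in Setting \ref{set:main} with $\mcX_0\cong X_z$. By Proposition \ref{prop:H1} the manifold $\mcX_0$ is locally rigid. Hence $X_z\cong\mcX_t\cong\bS$.
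\end{proof}

\subsection{Fano degeneration of $\bS_n$}

\begin{proof}[Proof of Theorem \ref{thm:deg}]
We keep the notation of Construction \ref{cons:deg}.

Step 1. The manifold $\bS_n^d$ is a deformation of $\bS_n$. Locally on $\Sigma_n$ we can write $U=U'\oplus\mcO\cdot(e+w)$, where $w$ is a section of $e^\perp\otimes\mcO$ that is unique modulo $U'$. Hence
\[
U_t:=U'\oplus\mcO\cdot(e+tw),\qquad t\in\C,
\]
defines a subbundle of $\C^{2n}\otimes\mcO$ of rank $n$ on $\Sigma_n\times\C$. Let $\mcX$ be the bundle of flags $V_1\subset\cdots\subset V_{n-2}$ in its fibers. Then $\mcX\rightarrow\C$ is smooth and projective, with $\mcX_0=\bS_n^d$ and $\mcX_1=\bS_n$. For $t\neq 0$, the automorphism of $\C^{2n}$ that is the identity on $e^\perp$ and sends $e$ to $e/t$ carries $U$ onto $U_t$. So $\mcX_t\cong\bS_n$ for all $t\neq 0$.

Step 2. The manifold $\bS_n^d$ is Fano. Each $\mcX_t$ is embedded in $\Sigma_n\times\prod_{i=1}^{n-2}\Gr(i,2n)$. Let $H_0,\ldots,H_{n-2}$ be the pullbacks to $\mcX$ of the ample generators of the Picard groups of these factors. On $\mcX_1=\bS_n$ they are the fundamental line bundles, so the ample class $-K_{\mcX_1}$ equals $\sum a_iH_i$ with all $a_i>0$. This equality in $H^2$ persists on every fiber. Thus $-K_{\mcX_0}$ is the restriction of an ample class on the product.

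Step 3. The manifold $\bS_n^d$ is not homogeneous. The submanifold $Z=\{V_1=\C e\}$ is the inverse image of the section $\mbP(\mcO e)$ under the smooth surjection $\bS_n^d\rightarrow\mbP(U'\oplus\mcO e)$. So its normal bundle is the pullback of $U'$ under the surjection $Z\rightarrow\Sigma_n$. The dual of $\det U'\cong\det U$ is ample on $\Sigma_n$. Hence this normal bundle is not globally generated, and neither is $T\bS_n^d$. In particular $\bS_n^d\ncong\bS_n$.
\end{proof}

\begin{rmk}
The spaces $\bS_n$ with $n\geq 5$ are missed in \cite{Li18} at part $(ii)$ of the proof of Proposition 1.8, in Subsection 4.4. That step treats type $D_5$ by placing each relevant pair of marked nodes, together with the unmarked node, in a subdiagram of type $A_4$. No such subdiagram exists when the unmarked node is $\alpha_4$ and the pair is $(\alpha_3,\alpha_5)$, which is the case of $\bS_5$.

The manifold $\bS_4^d$ shows that $\mbF(1,2,Q^6)$ does degenerate. It does not fit the description of the possible degenerations in \cite[Subsection 4.5]{Li18}, because the fibers of $\bS_4^d\rightarrow\Sigma_4$ are homogeneous.
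\end{rmk}

\end{document}
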